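\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\sigma^{i\to a}}
\newcommand{\sbb}{\sigma^{i\to b}}

\begin{document}
\title{Utility-Privacy Tradeoff in Correlated Databases:\\ When Differential Privacy Protects Individuals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the records of a database are dependent, a release can expose one person through the records of others. This paper determines when such dependence can be tolerated and what it costs. Privacy is required for every individual, every output, and every user who already knows some of the records. For Markov random field sources of bounded degree we show the following. i) All $\eps$-differentially private mechanisms leak $O(\eps)$, uniformly in the size of the database, if and only if the total pairwise influence $\chi$ of one record on the others is bounded. The best constant is a transportation distance $\kappa$. ii) For families of sources closed under independent unions, the least distortion of any mechanism with leakage $\nu\to0$ is asymptotic to $\chi/\nu$ for counting queries and to $\kappa/\nu$ for low-sensitivity queries, with a corresponding formula for vector-valued queries. iii) The criterion in i) extends to dense dependence of bounded total strength when the user has noisy side information. Thus, if any mechanism at all answers counting queries with distortion $O(1/\nu)$, then differential privacy already protects individuals.
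\end{abstract}

\section{Introduction}

The people in a database are often relatives, neighbors or contacts, and their records predict one another. A statistic that hardly depends on one person's diagnosis may depend strongly on the diagnoses in her community. A user who knows how these are related can then learn about her from the statistic.

Sankar, Rajagopalan and Poor \cite{SRP} characterized the utility-privacy (U-P) tradeoff for independent and identically distributed (i.i.d.) rows with a known law, with privacy averaged over the rows. They closed by calling for a theory that allows dependent rows, does not require the distribution to be known, and protects each individual. Differential privacy (DP) \cite{DMNS} meets the last two demands when the rows are independent. Under dependence it may fail to limit inference \cite{KM11}. This raises three questions: (i) for which sources does DP still protect individuals; (ii) where it does not, can a mechanism designed for the source do so; and (iii) how much utility does dependence cost?

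\textit{Our Contributions:} One parameter of the source governs all three answers. Change the value of one row, and add up the resulting changes in the marginal laws of all rows. Let $\chi$ be the largest such sum over what a user may already know.

We prove that, for Markov random fields of bounded degree, DP protects individuals up to a constant factor exactly when $\chi$ is bounded (Theorem~\ref{T1}). A condition on pairs of rows thus controls every DP mechanism, however nonlinear. No monotonicity or weak-dependence assumption is made, and the constants do not depend on the number of rows, the alphabet, or the strength of the interactions.

We then find the U-P tradeoff in the high-privacy limit, with its exact constant and with a converse over all mechanisms (Theorem~\ref{T2}). The optimal mechanisms add noise and need to know the source only through a few summary parameters. When $\chi$ is unbounded, no mechanism attains the tradeoff of independent rows up to a constant factor. Finally, we treat dense dependence and noisy side information (Theorem~\ref{T3}).

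Section~\ref{S2} reviews earlier work, and Section~\ref{S3} explains the approach. Section~\ref{S4} gives the model, Section~\ref{S5} the theorems, and Section~\ref{S6} two examples. Section~\ref{S7} states what remains open. The theorems are proved in the Appendix.

\section{Related Work}\label{S2}

Earlier work falls into an information-theoretic line and a line based on DP. The first starts with Yamamoto \cite{Yam} and \cite{SRP}. Its extensions, for example to two decoders \cite{TSP} and to general distortion constraints \cite{KSK}, retain memoryless sources and an average privacy measure.

In the second line, Kifer and Machanavajjhala \cite{KM11,KM14} showed that dependence can defeat DP and introduced the Pufferfish framework. The privacy measure used here is the instance of that framework called Bayesian DP by Yang, Sato and Nakagawa \cite{YSN}. The Wasserstein and Markov quilt mechanisms of Song, Wang and Chaudhuri \cite{SWC} give sufficient noise levels. Further results cover local mechanisms on Markov chains \cite{CGS} and Gaussian and Markov priors \cite{LGPS}. Assumptions on the prior have also been used to sharpen pointwise leakage bounds for linear queries \cite{ZSO}.

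The closest work is that of Ghosh and Kleinberg \cite{GK}, who asked for which priors a DP guarantee yields an inferential one. They found the worst DP mechanism for positively affiliated binary data, which exhibits a phase transition for the Ising model on a tree. For general data they gave a sufficient condition of Dobrushin type, namely that an influence matrix has norm below one. We know of no earlier necessary and sufficient condition for general Markov random fields, and of no earlier exact tradeoff over all mechanisms for such sources. For independent rows, our tradeoff reduces to the familiar optimality of Laplace-type noise \cite{GRS} and to the $K$-norm geometry of Hardt and Talwar \cite{HT}.

Our tools come from the theory of sampling. Boundedness of $\chi$ is the $\ell_\infty$ form of spectral independence \cite{ALO}, and boundedness of $\kappa$ is coupling independence \cite{CZ}. The second immediately implies the first. Lemma~\ref{L2} proves the reverse implication on bounded-degree graphs, which we have not seen elsewhere. Its proof uses the random-subset argument of Chen, Liu and Vigoda \cite{CLV}. Lemma~\ref{L3} follows Chen, Feng, Guo, Zhang and Zou \cite{CFGZZ}. The device of fixing a sphere one vertex at a time is from \cite{CLMM,CFGZZ}. The proof of Theorem~\ref{T3} adapts field dynamics and negative-field localization \cite{CFYZ,CE}.

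\section{Motivation and Background}\label{S3}

\subsection{Motivation: Statistical Model}

We let each row depend directly on a bounded number of other rows. Indirect dependence may extend through the whole database. This covers Markov chains, spatial models and sparse contact networks. If the rows formed independent groups of size $g$, then an $\eps$-DP mechanism would leak at most $g\eps$. In a connected network this bound is useless, because the group is the whole database. We will show that each individual nevertheless behaves like a group of size $\kappa$.

\subsection{Background: Influence and Coupling}

Two obstacles stand between pairwise influence and privacy. First, a DP mechanism may depend on patterns in many rows that no single marginal reveals. Controlling these requires a coupling of entire databases.

Second, a coupling controls averages, whereas privacy must hold for rare outputs too. Conditioning on an output can destroy both the Markov property and the decay of correlations. For example, with many independent uniform signs, the DP likelihood proportional to $\exp(\frac\eps2|\sum_jx_j|)$ produces a posterior with two distinct phases. Our argument therefore never studies correlations in the posterior. It bounds the leakage about one row by the leakage about other rows, weighted by influences in the \emph{prior}.

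\section{Model and Metrics}\label{S4}

\subsection{Model for Databases}

A database is $X=(X_1,\dots,X_n)$. Row $X_i$ takes values in a finite set $\X$ with $|\X|\ge2$ and contains all public and private attributes of individual $i$. A \emph{source} is a strictly positive distribution $\mu$ on $\X^n$. It has \emph{degree at most $d$}, where $d\ge2$, if there is a graph on the rows, of maximum degree at most $d$, such that two sets of rows are conditionally independent given any set that separates them.

\textit{Prior knowledge}: A \emph{state} $\sigma$ assigns values to some rows. The other rows are \emph{free}. For a free row $i$, the state $\sigma^{i\to a}$ also assigns $a$ to row $i$. We write $\mu_\sigma$ and $\E_\sigma$ for the conditional law and expectation.

\textit{Measures of dependence}: Let $t_j(\sigma,i,a,b)$ be the total variation distance between the laws of $X_j$ under $\mu_{\sa}$ and $\mu_{\sbb}$. A function on $\X^n$ is \emph{Lipschitz} if changing one row changes it by at most $1$. Put
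\begin{align}
\chi(\mu)&=\max_{\sigma,i,a,b}\ \sum_{j=1}^n t_j(\sigma,i,a,b),\\
W(\sigma,i)&=\max_{a,b}\ \max_{f\text{ Lipschitz}}\big(\E_{\sa}f-\E_{\sbb}f\big),\qquad \kappa(\mu)=\max_{\sigma,i}W(\sigma,i).
\end{align}
By Kantorovich duality, $\mu_{\sa}$ and $\mu_{\sbb}$ can be coupled so that at most $\kappa(\mu)$ rows differ on average. Taking $f$ to be a sum of indicators gives $1\le\chi(\mu)\le\kappa(\mu)$. Both equal $1$ for independent rows. For a family $\C$ of sources on a common alphabet, $\chi(\C)$ and $\kappa(\C)$ denote suprema.

\subsection{Metrics: Privacy and Utility}

A mechanism is a channel from $X$ to an output $J$.

\textit{Privacy}: The \emph{leakage} of a mechanism is the least $\nu$ such that
\begin{equation}\label{leak}
\Pr[J\in B\mid\sa]\le e^{\nu}\Pr[J\in B\mid\sbb]
\end{equation}
for all events $B$, states $\sigma$, free rows $i$ and values $a,b$. Thus no output changes the odds on any attribute of any individual by more than a factor $e^\nu$, whichever other rows the user knows. In particular, the equivocation of each individual's private attributes falls by at most $\nu$ nats.

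\textit{Utility}: For a query $q:\X^n\to\R^k$ and a norm $\|\cdot\|$, the \emph{distortion} is $\E\|J-q(X)\|$. For $k=1$ we use the absolute value. We consider three classes of queries.
\begin{itemize}
\item \emph{Counting queries} have the form $\sum_j 1\{x_j\in A_j\}$ with $A_j\subseteq\X$.
\item \emph{Low-sensitivity queries} are arbitrary Lipschitz functions.
\item \emph{$\Phi$-queries} have the form $\sum_j\phi_j(x_j)$ with $\phi_j\in\Phi$. Here $\Phi$ is a finite set of maps $\X\to\R^k$ whose differences $\phi(a)-\phi(b)$ span $\R^k$.
\end{itemize}

\subsection{Differentially Private Encoding}

A mechanism is $\eps$-DP if (\ref{leak}) holds with $\nu=\eps$ whenever $i$ is the only free row. Hence leakage $\nu$ implies $\nu$-DP. Call a positive function $h$ \emph{$\eps$-smooth} if $\eps^{-1}\ln h$ is Lipschitz, and define
\[
\lambda_h(\sigma,i)=\max_{a,b}\ln\frac{\E_{\sa}h}{\E_{\sbb}h},\qquad
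\lambda_h^*=\max_{\sigma,i}\lambda_h(\sigma,i),\qquad
\Lambda_\mu(\eps)=\sup_{h\ \eps\text{-smooth}}\lambda^*_h .
\]
Every nonzero likelihood $\Pr[J\in B\mid X=x]$ of an $\eps$-DP mechanism is $\eps$-smooth. Conversely, if $h\le1/2$ is $\eps$-smooth, then so is $1-h$, and the two define a binary $\eps$-DP mechanism. Since $\lambda_h^*$ is unchanged by scaling $h$, $\Lambda_\mu(\eps)$ is the worst leakage of an $\eps$-DP mechanism.

\section{Utility-Privacy Tradeoffs}\label{S5}

The first theorem says when DP protects individuals.

\begin{theorem}\label{T1}
Let $\mu$ have degree at most $d$ and $\chi(\mu)\le\chi$. Then $\kappa(\mu)\le(40d)^{9\chi}$. Moreover, there are $\eps_0,c>0$, depending only on $d$ and $\chi$, such that
\begin{equation}\label{main}
\Lambda_\mu(\eps)\le\kappa(\mu)\,\eps\,(1+\eps^{c})\qquad\text{for }0<\eps\le\eps_0 .
\end{equation}
Conversely, every source satisfies $\liminf_{\eps\to0}\Lambda_\mu(\eps)/\eps\ge\kappa(\mu)\ge\chi(\mu)$.
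\end{theorem}

\begin{remark}
For any utility measure, including the row-by-row distortion of \cite{SRP}, the optimum at leakage $\nu$ therefore lies between the optima under $\nu$-DP and under $(1-o(1))\nu/\kappa$-DP. Repeated releases can be handled by composing them as DP mechanisms and applying (\ref{main}) once.
\end{remark}

\begin{remark}
The theorem also covers $(\eps,\delta)$-DP. If $h$ is a likelihood of such a mechanism, then $h+\delta/(e^\eps-1)$ is $\eps$-smooth. So (\ref{leak}) holds with $\nu=\Lambda_\mu(\eps)$ and an additive term $\delta(e^\nu-1)/(e^\eps-1)$, which is at most $(1+o(1))\kappa\delta$ as $\eps\to0$.
\end{remark}

We next ask whether a mechanism tailored to the source can do better. A family $\C$ is \emph{closed under unions} if $\mu,\mu'\in\C$ implies $\mu\otimes\mu'\in\C$, up to renumbering of rows.

\begin{definition}
For a family $\C$ and a class of queries, $D^*(\nu)$ is the supremum, over $\mu\in\C$ and queries $q$ in the class, of the infimum of the distortion over mechanisms with leakage at most $\nu$. The mechanism may depend on $\mu$ and $q$.
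\end{definition}

For $\Phi$-queries, the \emph{sensitivity body} $\K$ is the closed convex hull of the vectors $\E_{\sa}q-\E_{\sbb}q$, over all $\mu\in\C$ and all $q,\sigma,i,a,b$. It is symmetric and contains every $\phi(a)-\phi(b)$. If $\chi(\C)<\infty$ it is bounded, and is then the unit ball of a norm $\|\cdot\|_\K$. Call a density $p$ on $\R^k$ \emph{$\K$-admissible} if $p(z)\le e^{\|y\|_\K}p(z+y)$ for all $y,z$, and put
\[
c(\K)=\inf\Big\{\int\|z\|\,p(z)\,dz:\ p\text{ is $\K$-admissible}\Big\}.
\]

\begin{theorem}\label{T2}
Let $\C$ be a family of sources of degree at most $d$ that is closed under unions. Then
\begin{equation}
\lim_{\nu\to0}\nu D^*(\nu)=
\begin{cases}
\chi(\C)&\text{for counting queries},\\
\kappa(\C)&\text{for low-sensitivity queries},
\end{cases}
\end{equation}
whether or not these values are finite. If $\chi(\C)<\infty$, the limit for $\Phi$-queries is $c(\K)$. Each finite limit is approached by adding noise that is independent of the data and does not depend on which $\mu\in\C$ generated it.
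\end{theorem}

\begin{remark}\label{R3}
If distortion is measured in $\|\cdot\|_\K$, then $c(\K)=k$. Indeed, if $Z$ has an admissible density $p$, then $(1+t)^{-k}=\int p((1+t)z)\,dz\ge e^{-t\E\|Z\|_\K}$ for $t>0$. Letting $t\to0$ gives $\E\|Z\|_\K\ge k$, with equality for $p\propto e^{-\|z\|_\K}$. In particular, $c([-v,v])=v$ for the absolute value.
\end{remark}

The converse embeds a DP counting problem in the database. Each bit of that problem selects one of two conditional laws on a group of rows, and flipping it moves the mean of the query by a chosen amount. For achievability, we show that the log-likelihood of smooth noise is almost linear on the few rows that matter, so that only shifts of the mean contribute to the leakage.

Theorems~\ref{T1} and~\ref{T2} together give a dichotomy.

\begin{corollary}\label{C1}
For a family $\C$ of bounded degree that is closed under unions, the following are equivalent.
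\begin{enumerate}
\item $\chi(\C)<\infty$.
\item Every $\eps$-DP mechanism has leakage $O(\eps)$ as $\eps\to0$, uniformly over $\C$.
\item Counting queries have $D^*(\nu)=O(1/\nu)$ as $\nu\to0$.
\end{enumerate}
The equivalence of 1) and 2) does not require closure under unions.
\end{corollary}

\subsection{Noisy Side Information and Dense Dependence}

In \cite{SRP} the user sees each row through a noisy channel. Suppose these channels are independent but otherwise arbitrary, and unknown to the encoder. The user's posterior is then
\[
\mu_w(x)\propto\mu(x)\prod_jw_j(x_j),
\]
where $w_j$ is the likelihood of the observation of row $j$. We take the $w_j$ positive; zero weights follow by continuity. Let $\chi^+(\mu)$ and $\Lambda^+_\mu(\eps)$ be the suprema over $w$ of $\chi(\mu_w)$ and $\Lambda_{\mu_w}(\eps)$.

Since $\mu_w$ has the same graph as $\mu$, Theorem~\ref{T1} applies to these quantities directly. Against such users we can also drop the degree bound. For $j\ne k$ let
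\[
\Gamma_{jk}=\max\Big|\ln\frac{\mu(x)\,\mu(x^{jk})}{\mu(x^j)\,\mu(x^k)}\Big|,\qquad \Delta(\mu)=\max_j\sum_{k\ne j}\Gamma_{jk}.
\]
Here $x^j$ and $x^k$ are obtained from $x$ by changing row $j$ and row $k$ respectively, and $x^{jk}$ by making both changes. Mean-field models and summable long-range interactions have bounded $\Delta$. We do not require $\Delta$ to be small.

\begin{theorem}\label{T3}
If $\Delta(\mu)\le\Delta$ and $\chi^+(\mu)\le\chi$, then $\Lambda^+_\mu(\eps)\le K\eps$ for all $\eps>0$, where $K$ depends only on $|\X|$, $\Delta$ and $\chi$. Moreover, Corollary~\ref{C1} holds for families with bounded $\Delta$ in place of bounded degree, provided $\chi$ is replaced by $\chi^+$ and (\ref{leak}) is required under every $\mu_w$.
\end{theorem}

The idea is to give the user further side information gradually, until every row is nearly determined and the remaining dependence is weak. The influence $\chi^+$ limits how fast the leakage can change along the way.

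\section{Illustration of Results}\label{S6}

Both examples have a binary attribute $x_j\in\{-1,1\}$ and
\begin{equation}\label{ising}
\mu(x)\propto\exp\Big(\sum_{\text{edges }jk}\beta_{jk}x_jx_k+\sum_jg_jx_j\Big).
\end{equation}
The fields $g_j$ are arbitrary, so known rows and noisy side information can be absorbed into them.

\begin{example}
Let $\C$ consist of all sources (\ref{ising}) on graphs of degree at most $d$ with $|\beta_{jk}|\le\beta$. The couplings may have either sign. Put $\theta=\tanh\beta$. Then
\begin{equation}\label{tree}
\chi(\C)=\kappa(\C)=\frac{1+\theta}{1-(d-1)\theta}\qquad\text{if }(d-1)\theta<1,
\end{equation}
and both are infinite otherwise.

For the lower bound, take a ball in the $d$-regular tree with $\beta_{jk}=\beta$ and zero fields. The influence of the root on a row at distance $r$ is $\theta^r$, and there are $d(d-1)^{r-1}$ such rows. Summing gives the claim.

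For the upper bound we use the telescoping of Weitz \cite{Wei}. Put $\lambda'=\eps/(1-(d-1)\theta)$. We show by induction on $n$ that an $\eps$-smooth $h$ leaks at most $\eps+\deg(i)\theta\lambda'$ about row $i$. Changing the argument $x_i$ of $h$ costs $\eps$. It remains to change the fields that row $i$ exerts on its neighbors, one neighbor $j$ at a time, in the graph with $i$ removed.

Let $H(\pm1)$ be the conditional mean of $h$ given $X_j=\pm1$. It does not depend on the field at $j$. By induction, $|\ln(H(1)/H(-1))|\le\eps+(d-1)\theta\lambda'=\lambda'$. The laws $p,p'$ of $X_j$ before and after the change have log-odds within $4\beta$. They are therefore within $\theta$ in total variation, even after both are tilted by $H^s$. Differentiating $\ln\E_pH^s-\ln\E_{p'}H^s$ over $0\le s\le1$ bounds the cost of the change by $\theta\lambda'$. This completes the induction. Hence $\Lambda_\mu(\eps)\le\eps+d\theta\lambda'$, and the converse in Theorem~\ref{T1} gives (\ref{tree}).
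\end{example}

\emph{Interpretation:} By Theorem~\ref{T2}, the right side of (\ref{tree}) is exactly the factor by which dependence multiplies the distortion of a count in the high-privacy limit. For $d=2$, which includes Markov chains with adjacent correlation $\theta$, it is $(1+\theta)/(1-\theta)$. At and beyond $(d-1)\theta=1$, no mechanism limits the loss to a constant factor.

\begin{example}
Let $\C$ consist of the sources (\ref{ising}) on finite subsets of $\mathbb Z^m$, $m\ge2$, with nearest-neighbor coupling $\beta>0$. Ding, Song and Sun \cite{DSS} proved that in a ferromagnetic Ising model with arbitrary fields, $\E[X_j\mid X_i=1]-\E[X_j\mid X_i=-1]$ is at most its zero-field value $2\E[X_iX_j]$. Zero-field correlations increase with the set of rows, and monotone coupling gives $\kappa=\chi$. Therefore
\[
\lim_{\nu\to0}\nu D^*(\nu)=\sum_{j\in\mathbb Z^m}\E[X_0X_j]
\]
for counting and low-sensitivity queries, with the expectation taken in the free zero-field infinite-volume state. This is the magnetic susceptibility. It is finite exactly when $\beta$ is below the critical value \cite{ABF}.

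Under long-range order the loss is total. Take zero fields and $q=\sum_jx_j$, and suppose $\E|q|\ge\gamma n$. This holds, with $\gamma>0$, on square boxes when $\beta$ is large \cite{Gri}. Leakage $\nu$ gives $\E[X_i\operatorname{sign}J]\le\tanh(\nu/2)\le\nu/2$ for each $i$. Also $q\operatorname{sign}J\ge|q|-2|J-q|$. Hence every mechanism has distortion at least $(\gamma-\nu/2)n/2$.
\end{example}

\emph{Interpretation:} The role of the susceptibility in the leakage of Laplace noise is already visible in the formula of \cite{GK} for affiliated data. Theorem~\ref{T2} shows that no other mechanism avoids this cost.

\section{Concluding Remarks}\label{S7}

For the sources studied here, the total influence of one record on the others decides whether individual privacy is attainable at a constant-factor cost in utility. When it is attainable, DP attains it, and the encoder need not know the distribution.

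The results have limits. The tradeoff is exact only as $\nu\to0$, only for bounded degree, and only as a worst case over a family closed under unions. The bound on $\kappa$ is exponential in $\chi$, and we do not know whether that is necessary. Sources with zero probabilities, and sources with neither bounded degree nor bounded $\Delta$, are not covered. Whether bounded influence suffices for all sources remains open.

\appendix
{}

\subsection{Proof of Theorem \ref{T1}}

\textit{Converse}: Let $\sigma,i,a,b,f$ attain $\kappa(\mu)$, and take $h=e^{\eps f}$. The derivative of $\ln\E_{\sa}h-\ln\E_{\sbb}h$ at $\eps=0$ is $\kappa(\mu)$.

\textit{Upper bounds}: Write $\kappa=\kappa(\mu)$. Distances and spheres refer to the graph of $\mu$. A sphere of radius $R\ge1$ has at most $d^R$ rows, and so does the ball of radius $R-1$.

We use the following consequence of the Markov property, which we call \emph{locality}. Let $B$ be the connected component of $i$ among the free rows of $\sigma$. The other free rows are independent of $X_B$ given $\sigma$. Conditioning on them and averaging shows that $W(\sigma,i)$ and $\lambda_h(\sigma,i)$ are at most their largest values over states whose free set is $B$.

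\begin{lemma}\label{L1}
For any source, let $i\ne j$ be free in $\sigma$, and let $t=t_j(\sigma,i,a,b)$. For Lipschitz $f$ and positive $h$,
\begin{align}
\E_{\sa}f-\E_{\sbb}f&\le\max_{y\in\X}W(\sigma^{j\to y},i)+t\,W(\sbb,j),\label{lin}\\
\ln\frac{\E_{\sa}h}{\E_{\sbb}h}&\le\max_{y\in\X}\lambda_h(\sigma^{j\to y},i)+t\big(e^{\lambda_h(\sbb,j)}-1\big).\label{mult}
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $p_a,p_b$ be the laws of $X_j$ under $\sa$ and $\sbb$. Let $H(a,y)$ be the mean of the function given $\sigma$, $X_i=a$ and $X_j=y$. Pass from $\sum_yp_a(y)H(a,y)$ to $\sum_yp_a(y)H(b,y)$, and then to $\sum_yp_b(y)H(b,y)$.

The first step accounts for the first term in each bound. The second step changes the sum by at most $t(\max_yH(b,y)-\min_yH(b,y))$. For $f$, this is at most $tW(\sbb,j)$. For $h$, it is at most $t(e^{\lambda_h(\sbb,j)}-1)\E_{\sbb}h$, and we use $\ln(1+x)\le x$.
\end{IEEEproof}

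The next two lemmas share a decomposition. Put $\ell=\lceil2\kappa\rceil$. Given $\sigma,i,a,b$, couple $\mu_{\sa}$ and $\mu_{\sbb}$ with at most $\kappa$ expected disagreements. Some sphere about $i$, of radius $r\in\{1,\dots,\ell\}$, carries at most $1/2$ of a disagreement in expectation. Let $Y,Y'$ be the coupled values of the free rows on that sphere. Then
\begin{equation}\label{split}
\E_{\sa}f-\E_{\sbb}f=\E\big[\E_{\sa,Y}f-\E_{\sbb,Y}f\big]+\E\big[\E_{\sbb,Y}f-\E_{\sbb,Y'}f\big],
\end{equation}
where the extra subscript fixes the values on the sphere.

\begin{lemma}\label{L2}
$\kappa\le(40d)^{9\chi}$.
\end{lemma}

\begin{IEEEproof}
For a set $F$ of rows, let $U(F)$ be the maximum of $W(\sigma,i)$ over states whose free rows lie in $F$, with $U(\emptyset)=0$. Then $U$ is increasing and $U(F)\le|F|$. For real $s\ge0$, let $u(s)$ be the larger of $1$ and $\max_{|F|\le s}U(F)$.

\emph{Step 1: deleting a random row.} Let $\sigma,i,a,b,f$ attain $U(F)$, with $a\ne b$, and put $m=|F|$. For each $j\in F\setminus\{i\}$,
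\[
U(F)\le U(F\setminus\{j\})+t_j(\sigma,i,a,b)\,U(F).
\]
This follows from (\ref{lin}) if $j$ is free in $\sigma$, and is immediate otherwise. Since $t_i=1$, we have $\sum_{j\ne i}t_j\le\chi-1$. Summing gives $(m-\chi)U(F)\le\sum_{j\in F}U(F\setminus\{j\})$. So for $m\ge2\chi$ and a uniformly random $j\in F$,
\begin{equation}\label{down}
U(F)\le e^{2\chi/m}\,\E\,U(F\setminus\{j\}).
\end{equation}

\emph{Step 2: $u$ grows very slowly.} Put $\vartheta=1/(2e^2d)$ and $C=2\vartheta^{-2\chi}$. We claim that
\begin{equation}\label{rec}
u(s)\le C\,u(2\ln s)\qquad(s\ge1).
\end{equation}
By monotonicity it suffices to bound $U(F)$ when $|F|=s$. If $\vartheta s<2\chi$, then $U(F)\le2\chi/\vartheta\le C$. Otherwise let $F'$ be a uniformly random subset of $F$ of size $\lceil\vartheta s\rceil\le2\vartheta s$. Iterating (\ref{down}) gives $U(F)\le\vartheta^{-2\chi}\,\E\,U(F')$.

The set $F$ has at most $s(ed)^v$ connected subsets of size $v$. Each lies in $F'$ with probability at most $(2\vartheta)^v$. Taking $v=\lceil2\ln s\rceil$, we see that with probability at least $1-1/s$ all components of $F'$ have size at most $2\ln s$. By locality, $\E\,U(F')\le u(2\ln s)+1\le2u(2\ln s)$. This proves (\ref{rec}). Applying it twice gives
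\begin{equation}\label{loglog}
u(s)\le2C^2\ln(2\ln s)\qquad(s\ge3).
\end{equation}

\emph{Step 3: removing the dependence on $n$.} Apply (\ref{split}) to $\sigma,i,a,b,f$ attaining $\kappa$. In the first term the whole sphere is fixed, so locality bounds that term by $u(d^\ell)$. In the second term, change $Y$ into $Y'$ one row at a time. Each change costs at most $\kappa$, so the term is at most $\kappa/2$. Using $\ell\le3\kappa$, (\ref{loglog}) and $\ln x\le\sqrt x$, we obtain
\[
\kappa\le2u(d^\ell)\le4C^2\ln(6\kappa\ln d)\le4C^2\sqrt{6\kappa\ln d}.
\]
Thus $\kappa\le96C^4\ln d\le1536\,(15d)^{8\chi}\ln d\le(40d)^{9\chi}$.
\end{IEEEproof}

Let $\omega(R)$ be the maximum of $\E_{\sa}f-\E_{\sbb}f$ over $\sigma,i,a,b$ and over Lipschitz $f$ that depend only on rows at distance at least $R$ from $i$. This function is nonincreasing, and $\omega(0)=\kappa$.

\begin{lemma}\label{L3}
$\omega(R)\le\kappa\,2^{-\lfloor R/\ell\rfloor}$.
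\end{lemma}

\begin{IEEEproof}
Let $R\ge\ell$, and apply (\ref{split}) to such an $f$. The first term vanishes by the Markov property. A row on the sphere is at distance at least $R-\ell$ from the rows on which $f$ depends. So each single-row change in the second term costs at most $\omega(R-\ell)$. Hence $\omega(R)\le\omega(R-\ell)/2$.
\end{IEEEproof}

For $R\ge1$, put $\eta_R=\kappa\,2^{-\lfloor R/\ell\rfloor}(1+R\ln d)$. Let $\lambda_h^{(R)}$ be the maximum of $\lambda_h(\sigma,i)$ over states with at most $d^R$ free rows.

\begin{lemma}\label{L4}
For every positive $h$, \ $\lambda^*_h\le\lambda_h^{(R)}+\eta_R\,(e^{\lambda_h^*}-1)$.
\end{lemma}

\begin{IEEEproof}
Fix $i$. Let $L_m$ be the maximum of $\lambda_h(\sigma,i)$ over states with at most $m$ free rows at distance exactly $R$ from $i$. Consider a state with exactly $m\ge1$ such rows, and any $a,b$. The influences $t_j$ of these rows sum to at most $\omega(R)$, as one sees by taking $f$ to be a sum of indicators. So one of them has $t_j\le\omega(R)/m$. Applying (\ref{mult}) to it gives
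\[
L_m\le L_{m-1}+\frac{\omega(R)}m\,(e^{\lambda_h^*}-1).
\]
By locality, $L_0\le\lambda^{(R)}_h$. Sum over $m\le d^R$ and use Lemma~\ref{L3}.
\end{IEEEproof}

We now prove (\ref{main}). Choose
\begin{equation}\label{R}
R=\big\lfloor\tfrac13\log_d(1/\eps)\big\rfloor,\qquad\text{so that}\qquad \eps^2d^{2R}\le\eps^{4/3}.
\end{equation}
By Lemma~\ref{L2}, for small $\eps$ we have $R\ge1$ and $\eta_R\le\eps^{c'}$. The threshold on $\eps$ and the exponent $c'>0$ depend only on $d$ and $\chi$.

Let $h=e^{\eps f}$ with $f$ Lipschitz. If at most $d^R$ rows are free, then $f$ ranges over an interval of length at most $d^R$. Hoeffding's lemma for the numerator and Jensen's inequality for the denominator give
\begin{equation}\label{hoef}
\ln\frac{\E_{\sa}h}{\E_{\sbb}h}\le\eps\big(\E_{\sa}f-\E_{\sbb}f\big)+\frac{\eps^2d^{2R}}8 .
\end{equation}
By Lemma~\ref{L4}, therefore,
\begin{equation}\label{self}
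\lambda_h^*\le\kappa\eps+\eps^{4/3}+\eps^{c'}(e^{\lambda_h^*}-1).
\end{equation}
For small $\eps$, this rules out the value $\lambda_h^*=1$. The same holds for each $h^s$ with $0\le s\le1$, since these functions are also $\eps$-smooth. The map $s\mapsto\lambda^*_{h^s}$ is continuous and vanishes at $0$, so $\lambda_h^*<1$. Then $e^{\lambda_h^*}-1\le2\lambda^*_h$, and (\ref{self}) gives
\[
\lambda^*_h\le\frac{\kappa\eps+\eps^{4/3}}{1-2\eps^{c'}}.
\]
Since $\kappa\ge1$, this proves (\ref{main}) for any $0<c<\min(c',1/3)$ and sufficiently small $\eps_0$.

\subsection{Proof of Theorem \ref{T2}}

\textit{Converse}: This part does not use the degree bound. A \emph{witness} consists of a source $\mu_l\in\C$, a query $q_l$ of the given class, and two conditional laws $\pi_l,\rho_l$ of $\mu_l$, given $\sa$ and $\sbb$ respectively. Its \emph{shift} is $v_l=\E_{\pi_l}q_l-\E_{\rho_l}q_l$. Fix witnesses $l=1,\dots,m$ whose shifts span $\R^k$. Let $\K'$ be the convex hull of the $\pm v_l$, and write $Vr=\sum_lr_lv_l$. We show that
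\begin{equation}\label{conv}
D_0:=\liminf_{\nu\to0}\nu D^*(\nu)\ge c(\K').
\end{equation}
We may assume $D_0<\infty$, and we let $\nu\to0$ along a sequence attaining it.

\emph{Step 1: a planted database.} Put $M=\lceil\nu^{-3/2}\rceil$. Let $\mu\in\C$ be the product of $N$ copies of each $\mu_l$. Let $q$ be the sum of the corresponding queries; it belongs to the same class.

Draw a database as follows. Choose $r$ uniformly in $\{0,\dots,M\}^m$. For each $l$, choose a uniformly random ordered list of $M$ distinct copies of $\mu_l$. Draw the first $r_l$ listed copies from $\pi_l$, the other listed copies from $\rho_l$, and the unlisted copies from $\mu_l$, all independently.

For fixed $r$, the density of this law with respect to $\mu$ is an average over lists of products of $mM$ bounded functions of mean one. Two independent choices of lists are disjoint with probability tending to $1$ as $N\to\infty$. Hence the second moment of the density tends to $1$. Choose $N$ so large that the planted law is within $\nu$ of $\mu$ in total variation.

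Take a mechanism for $(\mu,q)$ with leakage at most $\nu$ and distortion at most $D^*(\nu)+1$, and run it on the planted database. Given $r$, the lists and the unlisted copies, the mean of $q$ is $q_0+Vr$, where $q_0$ does not depend on $r$. The deviation of $q$ from this mean is a sum of $mM$ independent bounded centered terms, so its expected norm is $O(\sqrt M)$. Put
\[
Z_\nu=\nu\,(J-q_0-Vr).
\]
Since $\nu\sqrt M\to0$, for each fixed $T>0$ we have
\[
\E\min(T,\|Z_\nu\|)\le\nu(D^*(\nu)+1)+T\nu+O(\nu\sqrt M)=D_0+o(1).
\]
So the laws of the $Z_\nu$ are tight, and a subsequence converges in law to some $Z$ with $\E\|Z\|\le D_0$.

\emph{Step 2: the limit is admissible after smoothing.} Changing one coordinate of $r$ by $1$ exchanges $\pi_l$ and $\rho_l$ on one copy. Apply (\ref{leak}) with all other copies known, and average over the other listed copies. This shows that, given the lists and the unlisted copies, the law of $J$ changes by a factor of at most $e^\nu$.

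For $s\in\mathbb Z^m$, the point $r+s$ leaves $\{0,\dots,M\}^m$ with probability at most $\|s\|_1/M$. Thus, for measurable $\psi:\R^k\to[0,1]$,
\[
\E\psi(Z_\nu)\le e^{\nu\|s\|_1}\,\E\psi(Z_\nu+\nu Vs)+\|s\|_1/M .
\]
Fix $t\in\R^m$, take $s_l=\lfloor t_l/\nu\rfloor$, and let $\psi$ be uniformly continuous. Since $\nu M\to\infty$, passing to the limit gives $\E\psi(Z)\le e^{\|t\|_1}\E\psi(Z+Vt)$. The least $\|t\|_1$ with $Vt=y$ is $\|y\|_{\K'}$. Consequently, for any smooth compactly supported density $\varrho$, the density $z\mapsto\E\varrho(z-Z)$ is $\K'$-admissible. Shrinking the support of $\varrho$ to $0$ gives $c(\K')\le\E\|Z\|$, which proves (\ref{conv}).

\emph{Step 3: choosing the witnesses.} For counting queries, the supremum of the possible shifts is $\chi(\C)$. For low-sensitivity queries it is $\kappa(\C)$. A single witness and Remark~\ref{R3} give these two converses.

For $\Phi$-queries and any $\gamma\in(0,1)$, finitely many witnesses give $\K'\supseteq(1-\gamma)\K$. The function $c$ is increasing under inclusion and homogeneous under dilation. Hence $D_0\ge(1-\gamma)c(\K)$.

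\textit{Achievability}: We may assume $\chi(\C)<\infty$. Then $\kappa(\C)<\infty$, and Theorem~\ref{T1} holds uniformly on $\C$.

For a low-sensitivity query, add Laplace noise of scale $1/\eps$. This mechanism is $\eps$-DP. Its distortion is $1/\eps$, and its leakage is at most $(1+o(1))\kappa(\C)\eps$.

Counting queries are the $\Phi$-queries for which $\Phi$ is the set of indicators, and then $\K=[-\chi(\C),\chi(\C)]$. So it remains to treat $\Phi$-queries.

Fix $\gamma>0$. Choose a $\K$-admissible density $p$ with $\int\|z\|p(z)\,dz\le c(\K)+\gamma$ and such that $\ln p$ has bounded Hessian. To obtain one, convolve a nearly optimal admissible density with a smooth density of small compact support. Convolution preserves admissibility. The original density varies by a bounded factor on any translate of that support. So the first two derivatives of the convolution are bounded by a constant times its value, as required.

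Release $J=q(X)+Z/\eps$, where $Z\sim p$. The distortion is at most $(c(\K)+\gamma)/\eps$. The likelihood at an output $z$ is proportional to $h(x)=p(\eps(z-q(x)))$. This function is $\eps$-smooth, because $\phi(a)-\phi(b)\in\K$. By Theorem~\ref{T1}, $\lambda_h^*=O(\eps)$.

Take $R$ as in (\ref{R}), and a state $\sigma$ with at most $d^R$ free rows. On databases consistent with $\sigma$, the query varies by $O(d^R)$. Taylor's formula gives
\[
\ln h(x)=\text{constant}+\eps\langle g,q(x)\rangle+O(\eps^{4/3}),
\]
where $-g$ is a gradient of $\ln p$, so that $|\langle g,y\rangle|\le\|y\|_\K$ for all $y$. Since $\E_{\sa}q-\E_{\sbb}q\in\K$, (\ref{hoef}) yields $\lambda^{(R)}_h\le\eps+O(\eps^{4/3})$. By Lemma~\ref{L4},
\[
\lambda^*_h\le\eps+O(\eps^{4/3})+O(\eps^{1+c'})=(1+o(1))\eps,
\]
uniformly in $z$, $q$ and $\mu\in\C$. Integrating over $z$ gives the same bound on the leakage. Thus $\limsup_{\nu\to0}\nu D^*(\nu)\le c(\K)+\gamma$, and $\gamma$ was arbitrary.

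\subsection{Proof of Theorem \ref{T3}}

Fix an $\eps$-smooth $h$. Under any $\mu_w$ and any state, the laws of the other rows given $X_i=a$ and given $X_i=b$ have density ratio at most $e^\Delta$. Hence $\lambda_h(\sigma,i)\le\eps+\Delta$. This settles the case $\eps>1$. For $\eps\le1$, put $A=e^{1+\Delta}$, so that $e^\lambda-1\le A\lambda$ for every leakage value $\lambda$ below.

Fix a reference database $x^0$. Call row $j$ \emph{$\tau$-polarized} under $w$ if there is a symbol $o_j$ such that
\[
\mu_w(y,x^0_{-j})\le e^{-\tau}\mu_w(o_j,x^0_{-j})\qquad\text{for all }y\ne o_j .
\]
This condition involves only the weight $w_j$. Let $L(\tau)$ be the supremum of $\lambda_h(\sigma,i)$, computed under $\mu_w$, over all $w,\sigma,i$ for which every free row is $\tau$-polarized. The condition on row $i$ is immaterial, since $\lambda_h(\sigma,i)$ does not depend on $w_i$. Every row is $0$-polarized, so we must bound $L(0)$.

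\emph{Step 1: increasing the polarization.} Fix $w,\sigma,i$ allowed in $L(\tau)$, and fix $a,b$. Expectations are now under $\mu_w$. Independently for each free row $j\ne i$ with $X_j\ne o_j$, disclose its value with probability $\xi$. Let $O$ be the result. Conditioning on $O$ fixes the disclosed rows, and multiplies $w_j(y)$ by $1-\xi$ for every other free $j\ne i$ and every $y\ne o_j$. These rows become $(\tau+\xi)$-polarized. Writing $H(o)=\E_{\sbb}[h\mid O=o]$, we get
\[
\E_{\sa}h\le e^{L(\tau+\xi)}\sum_o\Pr[O=o\mid\sa]\,H(o).
\]
Let $p_{a,j},p_{b,j}$ be the laws of $X_j$ under $\sa$ and $\sbb$. Two or more rows are disclosed with probability $O(\xi^2)$. Subtracting the same sum with $b$ in place of $a$, which equals $\E_{\sbb}h$, shows that the sum above is
\[
\E_{\sbb}h+\xi\sum_{j}\sum_{y\ne o_j}\big(p_{a,j}(y)-p_{b,j}(y)\big)\big(\E_{\sbb}[h\mid X_j=y]-\E_{\sbb}h\big)+O(\xi^2).
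\]
Here $j$ ranges over the free rows other than $i$, and the implied constant depends only on $n$, $|\X|$ and $h$. The last factor in each summand has absolute value at most $(e^{L(\tau)}-1)\E_{\sbb}h$. The absolute values of the first factors sum to at most $2\chi$. Therefore
\[
L(\tau)\le L(\tau+\xi)+2\xi\chi A\,L(\tau)+O(\xi^2).
\]
Iterating from $0$ to $T$ and letting $\xi\to0$ gives
\begin{equation}\label{gron}
L(0)\le e^{2\chi AT}L(T).
\end{equation}

\emph{Step 2: strongly polarized rows are weakly dependent.} If row $j$ is $T$-polarized, then given any values of all other rows, $X_j\ne o_j$ has probability at most $|\X|e^{\Delta-T}$. Changing row $k$ multiplies each conditional probability of $X_j$ by a factor between $e^{-\Gamma_{jk}}$ and $e^{\Gamma_{jk}}$. It therefore moves the conditional law of $X_j$ in total variation by at most
\[
G_{jk}=|\X|e^{2\Delta-T}\,\Gamma_{jk}.
\]
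With $G_{jj}=0$, the matrix $G$ is symmetric, and its row sums are at most $r=|\X|e^{2\Delta-T}\Delta$. Choose $T\ge0$, depending only on $|\X|$ and $\Delta$, so that $r<1$ and $Ar/(1-r)\le1/2$.

Dobrushin's comparison theorem \cite[Ch.~8]{Geo} states that, for such a matrix, changing the fixed value of row $i$ moves the marginal of a free row $j$ by at most $\sum_{m\ge1}(G^m)_{ji}$ in total variation, whichever other rows are fixed. These bounds sum over $j$ to at most $r/(1-r)$.

Now apply (\ref{mult}) to the free rows other than $i$, one after another. When only $i$ remains free, the leakage is at most $\eps$. Hence $L(T)\le\eps+\frac{r}{1-r}A\,L(T)$, and so $L(T)\le2\eps$. With (\ref{gron}), this proves the bound for
\[
K=\max\big(1+\Delta,\ 2e^{2\chi AT}\big).
\]

\emph{Step 3: the equivalences.} We have shown that 1) implies 2). The converse in Theorem~\ref{T1}, applied to each $\mu_w$, shows that 2) implies 1). Laplace noise shows that 2) implies 3). Finally, the converse of Theorem~\ref{T2} remains valid when $\pi_l,\rho_l$ are conditional laws of a reweighting of $\mu_l$. These laws still have bounded densities with respect to $\mu_l$, and (\ref{leak}) is now imposed on them. Thus $\liminf_{\nu\to0}\nu D^*(\nu)\ge\sup_{\mu\in\C}\chi^+(\mu)$ for counting queries, and 3) implies 1).

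\end{document}
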